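\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\def\eps{\varepsilon}\def\om{\omega}\def\th{\vartheta}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\cN{\mathcal N}\def\cE{\mathcal E}\def\cG{\mathcal G}
\def\cD{\mathcal D}\def\cU{\mathcal U}\def\cL{\mathcal L}
\def\ri{{\rm i}}\def\spec{\operatorname{spec}}
\def\av#1{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Out-of-Gap Solitons]{Existence and Stability of Out-of-Gap Solitons in the Gross--Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Gross--Pitaevskii equation with a periodic potential has out-of-gap solitons. These are standing waves with frequency inside a spectral band, which have a localized core and converge exponentially to a nonlinear Bloch wave. They exist in dimensions one, two and three, for both signs of the nonlinearity, and at every frequency in the band close to a regular gap edge. The potential need not be small or deep, and no non-degeneracy of gap solitons is assumed. We also construct a smooth potential in two dimensions for which a branch of spectrally stable gap solitons crosses the edge and becomes a branch of spectrally stable out-of-gap solitons on a stable Bloch wave. The same potential carries stable truncated Bloch waves of every shape, and stable fronts. These results answer existence and stability questions of Dohnal and Uecker.
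\end{abstract}
\maketitle

\section{Introduction}

The Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
\ri\partial_t\psi=\Delta\psi-V(x)\psi-\sigma|\psi|^2\psi,\qquad x\in\R^d,\quad \sigma=\pm1,
\end{equation}
with a real, bounded, $2\pi\Z^d$-periodic potential $V$, models condensates in optical lattices and light in photonic crystals. We take $d\le3$ and study standing waves $\psi=e^{\ri\om t}u(x)$ with real $u$, that is, solutions of
\begin{equation}\label{S}
(L-\om)u+\sigma u^3=0,\qquad L=-\Delta+V.
\end{equation}

For $\om$ in a gap of $\spec L$ there are exponentially localized solutions, the gap solitons (GS) \cite{Pan}. They bifurcate from zero at one edge of the gap \cite{PSK,IW} and have amplitude of order one at the opposite edge. Decaying solutions with frequency exactly at that edge were found in \cite{BD,Med}. What bifurcates from zero there is a nonlinear Bloch wave (NLB), and it bifurcates into the band \cite{DU}.

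Computations show that a GS survives the passage into the band by acquiring this NLB as its tail. The result is called an out-of-gap soliton (OGS). OGS were found numerically and in reduced models in \cite{YS,GJ,JKKK}. The same happens to truncated NLBs (tNLBs) \cite{AOK,WYAK}, which are close to an NLB on a large bounded set and decay outside it. In the band they become delocalized (dtNLBs). Dohnal and Uecker \cite[\S8]{DU} computed all these solutions, as well as fronts, and left two problems open.
\begin{enumerate}
\item[(A)] Prove that such solutions exist. This was open even for $d=1$. For $d\ge2$ it was also unclear which of several bifurcating NLBs forms the tail.
\item[(B)] Decide whether there are potentials in two dimensions with stable GS, stable NLBs bifurcating from a gap edge, and stable OGS.
\end{enumerate}
The closest rigorous results that we know are one-dimensional. Alfimov and Avramenko \cite{AA} code the bounded solutions for $\sigma=1$ by symbol sequences, under geometric hypotheses that are supported numerically. Fukuizumi and Sacchetti \cite{FS} obtain localized states in deep lattices from a discrete equation. Bengel and de Rijk \cite{BdR} construct fronts between periodic states and multi-pulses, and leave the spectral stability of the GP fronts open.

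Here we prove the existence of OGS for general potentials near the gap edge, and we answer all three parts of (B) affirmatively. The example for (B) also contains tNLBs, dtNLBs and fronts.

\subsection{Linear Bloch waves}
Let $(s_-,s_+)$ be a finite gap of $\spec L$. Put $s=s_+$ if $\sigma=1$ and $s=s_-$ if $\sigma=-1$, and let
\[
H=\sigma(L-s).
\]
Then $H$ has negative spectrum, but none in some interval $(-\gamma,0)$. Frequencies in the band have the form $\om=s+\sigma\eps^2$, and for them \eqref{S} reads $Hu-\eps^2u+u^3=0$. We assume the following.
\begin{itemize}
\item[{\bf(H1)}] The edge $s$ is attained at finitely many quasimomenta $k_1,\dots,k_N$ in $\R^d/\Z^d$, all rational. At each of them $s$ is a simple Bloch eigenvalue and the band function has a non-degenerate Hessian.
\end{itemize}
Let $q$ be a common denominator of the $k_j$. A \emph{cell} is a translate of $[0,2\pi q)^d$ by $2\pi q\Z^d$, and $\av{\cdot}$ is the mean over a cell. The real cell-periodic solutions of $H\xi=0$ form a space $\cN$ of dimension $N$, with norm $|a|=\av{a^2}^{1/2}$. The critical points of
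\[
F(a)=\av{\tfrac14a^4-\tfrac12a^2},\qquad a\in\cN,
\]
are the reversible solutions of the algebraic coupled mode equations of \cite{DU}.
\begin{itemize}
\item[{\bf(H2)}] $F$ has a global minimizer $a_*$ at which its Hessian is positive definite.
\end{itemize}
If $N=1$, then (H2) and the rationality in (H1) are automatic. If $d=1$, both assumptions hold at every gap edge, with $N=1$ \cite{Ea}. Lyapunov--Schmidt reduction in the space of real cell-periodic functions gives, as in \cite{DU}, an NLB
\[
\phi_\om=\eps a_*+O(\eps^3)\quad\text{in }L^\infty,\qquad \om=s+\sigma\eps^2 .
\]
For $\om$ in the gap we put $\phi_\om=0$.

\subsection{The Continuation Problem}
Let $\cE$ be the set of \emph{edge solitons}, the nonzero real solutions $u\in L^4(\R^d)$ of $Hu+u^3=0$. Let $\cG\subset\cE$ be the set of \emph{ground states}, which minimize $\|u\|_4$ in $\cE$.

\begin{theorem}\label{T1}
Let $d\in\{2,3\}$ and assume (H1), (H2). Then $\cG\neq\emptyset$, and for every $\om\ne s$ sufficiently close to $s$ equation \eqref{S} has a real solution $u_\om\neq\phi_\om$ with
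\[
|u_\om(x)-\phi_\om(x)|\le C_\om e^{-\gamma_\om|x|},\qquad\gamma_\om>0.
\]
These solutions satisfy
\[
\lim_{\om\to s}\ \inf_{u\in\cG}\big(\|u_\om-\phi_\om-u\|_4+\|u_\om-\phi_\om-u\|_\infty\big)=0 .
\]
\end{theorem}

Thus $u_\om$ is a GS on one side of the edge and an OGS on the other, and both families approach the same set $\cG$.

\begin{example}
Theorem \ref{T1} gives a selection rule for the tail: every non-degenerate global minimizer of $F$ occurs. In the planar example of \cite{DU} the edge $s_3$ is attained at $(\frac12,0)$ and $(0,\frac12)$. Up to normalization, the quartic part of $F$ is $\mu(A_1^4+A_2^4)+6\mu'A_1^2A_2^2$, with computed values $\mu\approx0.09$ and $\mu'\approx0.003$. Since $3\mu'<\mu$, the minimizers are non-degenerate and have $|A_1|=|A_2|$. This is the tail observed numerically in \cite[\S8.2]{DU}.
\end{example}

\begin{theorem}\label{T2}
Let $d=1$, and take any bounded periodic potential and any finite gap. For all small $\eps>0$ and $\om=s+\sigma\eps^2$, equation \eqref{S} has a real solution $u_\om$ that converges exponentially to $\phi_\om$ as $x\to-\infty$ and to one of $\pm\phi_\om$ as $x\to+\infty$. Every sequence $\eps\to0$ has a subsequence along which suitable lattice translates of $u_\om$ converge locally uniformly to an edge soliton.
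\end{theorem}

\subsection{The Stability Problem}
Linearizing \eqref{GP} at a real standing wave $u$ gives
\[
\cL=\begin{pmatrix}0&-L_-\\L_+&0\end{pmatrix},\qquad L_-=L-\om+\sigma u^2,\quad L_+=L-\om+3\sigma u^2 .
\]
We call $u$ \emph{spectrally stable} if the spectrum of $\cL$ in $L^2(\R^d)^2$ lies in $\ri\R$. For an NLB this covers modulations of every wavelength. Let $\Lambda=2\pi\Z^2$, and give the set of subsets of $\Lambda$ the product topology.

\begin{theorem}\label{T3}
Let $d=2$ and $\sigma=1$. There are a smooth $\Lambda$-periodic potential with a finite gap $(s_-,s)$, constants $\eta,c>0$, and bounded real solutions $u_{\om,S}$ of \eqref{S}, defined for all $|\om-s|\le\eta$ and all $S\subset\Lambda$, with the following properties.
\begin{enumerate}
\item[(i)] Every $u_{\om,S}$ is spectrally stable.
\item[(ii)] The map $(\om,S)\mapsto u_{\om,S}$ is continuous with respect to locally uniform convergence, and $u_{\om,S+j}=u_{\om,S}(\cdot-j)$ for $j\in\Lambda$.
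\item[(iii)] The maximum of $u_{\om,S}^2$ over $|x-j|\le1$ is at least $2c$ for $j\in S$ and at most $c$ for $j\in\Lambda\setminus S$.
\item[(iv)] $u_{\om,\emptyset}=0$ if and only if $\om\le s$.
\end{enumerate}
\end{theorem}

By (ii) and (iv), $u_{\om,\emptyset}$ is periodic and is a stable NLB bifurcating from the gap edge. By (ii), $u_{\om,S}-u_{\om,\emptyset}$ tends to zero far from $S$, and $u_{\om,S}-u_{\om,\Lambda}$ tends to zero far from $\Lambda\setminus S$. So $u_{\om,\{0\}}$ is a continuous branch of stable GS for $\om<s$ and of stable OGS for $\om>s$. This solves (B). Large finite sets $S$ give stable tNLBs and dtNLBs, and half-planes give stable fronts.

\subsection{The Structure of the Paper}
In \S\ref{formal} we derive the equation for the tail and explain the main difficulty. Linear estimates are collected in \S\ref{lin}. In \S\ref{pen} we solve a penalized problem on large tori, and in \S\ref{rem} we remove the penalization and prove Theorem \ref{T1}. Theorem \ref{T2} is proved in \S\ref{one} and Theorem \ref{T3} in \S\ref{stab}.

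\section{Formal Asymptotics}\label{formal}

Real and imaginary parts of the Bloch waves at $k_1,\dots,k_N$ give an orthonormal basis $\xi_1,\dots,\xi_N$ of $\cN$. Let $M_j$ be $\sigma/2$ times the Hessian of the band function that belongs to $\xi_j$. It is positive definite. Away from the core we expect $u\approx\eps\big(a_*+\sum_ja_j(X)\xi_j\big)$ with $X=\eps x$, where $a=\sum a_j\xi_j$ solves
\begin{equation}\label{env}
-\nabla\cdot M_j\nabla a_j+\partial_jF(a_*+a)=0 .
\end{equation}

The rigorous link to \eqref{env} is provided by the usual two-scale test functions, cf.\ \cite{AP}. Expand the Bloch wave at $k_j+\kappa$ to second order in $\kappa$, replace $\kappa$ by $-\ri\eps\nabla_X$, and take real or imaginary parts. For each $\zeta\in C_c^\infty(\R^d)$ this gives functions $\psi_\eps$, supported in $\operatorname{supp}\zeta(\eps\,\cdot)$, such that uniformly in $x$
\begin{equation}\label{test}
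\psi_\eps=\zeta(\eps x)\xi_j+O(\eps),\qquad H\psi_\eps=-\eps^2(\nabla\cdot M_j\nabla\zeta)(\eps x)\,\xi_j+O(\eps^3).
\end{equation}

On the scale $X$ the core is a singular point of $a$. Moreover, $F$ has several minimizers, so \eqref{env} admits domain walls. Cores and walls contribute to the energy with opposite signs. Hence an energy bound does not control the number of either, and a minimax solution need not converge to $\phi_\om$. We therefore penalize the volume on which $u$ differs from $\phi_\om$, and then use the Pohozaev identity for \eqref{env} to show that the penalty is inactive. Approximation by tori follows \cite{Pan}, and integral penalties of this kind are used for semiclassical problems in \cite{BW}.

\section{Linear Estimates, Edge Solitons}\label{lin}

Write $\phi=\phi_\om$ with $\om=s+\sigma\eps^2$. Let $\ell$ be the least multiple of $2\pi q$ with $\ell\ge1/\eps$. We work on $\R^d$ or on the torus $\T=\R^d/n\ell\Z^d$ with $n\ge1/\eps$. Both are tiled by \emph{blocks}, the translates of $[0,\ell)^d$ by $\ell\Z^d$. Constants $c,C>0$ do not depend on $\eps$ or $n$.

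Split $H^1=E^+\oplus E^-$, $f=f^++f^-$, according to the nonnegative and negative spectrum of $H$. With the $L^2$ product $(\cdot,\cdot)$ put
\[
\|f\|_H^2=(|H|f,f),\qquad\|f\|_\eps^2=\|f\|_H^2+\eps^2\|f\|_2^2 .
\]
Because of the gap, $\|\cdot\|_H$ is equivalent to $\|\cdot\|_{H^1}$ on $E^-$. Therefore
\begin{equation}\label{neg}
\|f\|_H^2=(Hf,f)+2\|f^-\|_H^2,\qquad\|f^-\|_H\le C\|Hf\|_{H^{-1}} .
\end{equation}

\begin{lemma}\label{Lenv}
Every real $f\in H^1$ can be written as $f=\sum_jf_j\xi_j+r$ with
\[
\|f_j\|_2\le\|f\|_2,\qquad\sum_j\|\nabla f_j\|_2^2+\|r\|_{H^1}^2\le C\|f\|_H^2 .
\]
\end{lemma}
\begin{proof}
Expand $f=\sum_\kappa e^{\ri\kappa\cdot x}p_\kappa$, with cell-periodic $p_\kappa$ and $\kappa$ in the Brillouin zone of $2\pi q\Z^d$. On $\R^d$ the sum is an integral. Let $\Pi$ be the orthogonal projection onto the complex span of $\cN$. By (H1), $H(\kappa)=e^{-\ri\kappa\cdot x}He^{\ri\kappa\cdot x}$ is invertible for $\kappa\ne0$. For small $\kappa$ it has $N$ eigenvalues near zero, each at least $c|\kappa|^2$. Their spectral projection differs from $\Pi$ by $O(|\kappa|)$ as a map from $L^2$ to $H^1$. Hence, on a cell,
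\[
|\kappa|^2\|p\|_2^2+\|p-\Pi p\|_{H^1}^2\le C(|H(\kappa)|p,p).
\]
Take for $f_j$ the real part of $\sum_\kappa e^{\ri\kappa\cdot x}\av{p_\kappa\xi_j}$ and use Parseval's identity.
\end{proof}

\begin{lemma}\label{Lcoer}
For small $\eps$,
\begin{gather}
\sum_{\text{blocks }B}\|f\|_{L^4(B)}^2\le C\eps^{d/2-2}\|f\|_\eps^2,\label{sob}\\
\|f\|_H^2+\int(3\phi^2-\eps^2)f^2\ge c\|f\|_\eps^2,\label{coer}
\end{gather}
and $H_+=H-\eps^2+3\phi^2$ is invertible in $L^2(\R^d)$.
\end{lemma}
\begin{proof}
For \eqref{sob} apply Sobolev's inequality on each block to the $f_j$ and to $r$.

The Hessian of $F$ at $a_*$ is the matrix $\av{(3a_*^2-1)\xi_i\xi_j}$. A bounded periodic function of mean zero is the divergence of a bounded periodic field. So replacing $(3a_*^2-1)\xi_i\xi_j$ by its mean in an integral against $f_if_j$ costs at most $C\|f\|_2\|f\|_H$. The terms containing $r$ have the same bound. By (H2),
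\[
\int(3a_*^2-1)f^2\ge c\|f\|_2^2-C\|f\|_H^2 .
\]
Since $\phi^2=\eps^2a_*^2+O(\eps^4)$, this gives \eqref{coer}. Finally, \eqref{neg} and \eqref{coer} imply
\[
c\eps^2\|f\|_2^2\le(H_+f,f)+C\|H_+f\|_2^2+C\eps^4\|f\|_2^2,
\]
so the self-adjoint operator $H_+$ is invertible.
\end{proof}

We use two standard facts. First, if $|Hz|\le C(|z|+|z|^3)$ and $z$ is bounded in $L^4$, then elliptic bootstrapping bounds $z$ in $C^{1,1/2}$, because $d\le3$. On $\R^d$ it follows that $z\to0$ at infinity. Second, let $\phi+z$ solve \eqref{S} with $z\to0$ at infinity. Then $H_+z=o(1)z$. The Green function of $H_+$ decays exponentially \cite{Si}, and hence so does $z$. The same holds in the gap, with $\phi=0$.

We next define the ground state level without assuming that $\cE\neq\emptyset$. Call $b>0$ \emph{attainable} if for every $\eps>0$ there is a real, compactly supported $f\in H^2(\R^d)$ with $(Hf,f)<0$ and
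\begin{equation}\label{att}
(Hf,z)^2\le|(Hf,f)|\big(\sqrt b\,\|z\|_4^2+\tfrac12\eps^2\|z\|_2^2\big)\quad\text{for all }z .
\end{equation}
Let $b_*$ be the infimum of the attainable numbers. From now on $n$ is so large that the support of $f$ fits into $\T$. If $z=w+\tau f$ with $w\in E^+$, then $(Hz,z)=(Hw,w)+2\tau(Hf,z)-\tau^2(Hf,f)$. Minimizing over $\tau$ gives
\begin{equation}\label{low}
(Hz,z)\ge-\sqrt b\,\|z\|_4^2-\tfrac12\eps^2\|z\|_2^2\qquad\text{on }E^++\R f .
\end{equation}

\begin{lemma}\label{Llevel}
We have $b_*<\infty$, and $\|u\|_4^4\ge b_*$ for all $u\in\cE$.
\end{lemma}
\begin{proof}
Some $f\in C_c^\infty$ has $(Hf,f)<0$, and for it \eqref{att} holds with large $b$ by H\"older's inequality.

Let $u\in\cE$ and $f=\chi(\cdot/R)u$, where $\chi\in C_c^\infty$ equals $1$ near $0$ and $0\le\chi\le1$. The $H^1$ norm of $u$ on a ball of radius $R$ is $O(R^{d/4})$. Thus $Hf=-\chi(\cdot/R)u^3+h$ with $\|h\|_2=O(R^{d/4-1})$, and
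\[
(Hf,f)=-\int\chi(\cdot/R)^2u^4+O(R^{d/2-2})\to-\|u\|_4^4\qquad(R\to\infty).
\]
Since $|(Hf,z)|\le\|u\|_4^3\|z\|_4+\|h\|_2\|z\|_2$, every $b>\|u\|_4^4$ is attainable.
\end{proof}

\section{The Penalized Problem}\label{pen}

Let $\delta>0$ be a small constant, fixed in Lemma \ref{Lcac}, which depends only on $H$. Given $\eta\in(0,\delta^4)$, choose an attainable $b$ and $\theta\in(\frac12,1)$ with $b/\theta^2<b_*+\eta$. Put $G(y)=y^2/(1+y^2)$ and
\[
N_t(x,z)=(\phi+z)^3-\phi^3-\eps^2z+t\eps^3G'(z/\eps).
\]
Then $\phi+z$ solves \eqref{S} if and only if $Hz+N_0=0$. There is $T=T(\theta)$ such that for $0\le t\le T$
\begin{equation}\label{pt}
|N_t|\le C\eps^2|z|+2|z|^3,\qquad zN_t\ge\tfrac14z^4-\eps^2z^2,\qquad zN_T\ge\theta z^4+\eps^2z^2 .
\end{equation}
For the last inequality, note that $zN_0\ge\theta z^4+\eps^2z^2$ when $|z|/\eps$ is large, and $zN_0\ge\theta z^4-C\eps^2z^2$ always. For bounded $z/\eps$ the added term $2T\eps^2z^2(1+z^2/\eps^2)^{-2}$ makes up the difference.

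Let $M$ be a large constant. Take a convex $\beta\in C^1(\R)$ with $\beta=0$ on $(-\infty,M]$ and $\beta'=T$ on $[M+1,\infty)$. On $H^1(\T)$ define
\begin{gather*}
D(z)=\eps^d\int G(z/\eps),\\
I(z)=\tfrac12(Hz,z)+\int\Big(\tfrac12(3\phi^2-\eps^2)z^2+\phi z^3+\tfrac14z^4\Big)+\eps^{4-d}\beta(D(z)).
\end{gather*}
Critical points of $I$ solve
\begin{equation}\label{Pt}
Hz+N_t(x,z)=0
\end{equation}
with $t=\beta'(D(z))\in[0,T]$. Our aim is to show that $t=0$.

\emph{From now on the constants $c,C$ may depend on $\eta$ but not on $M$.} The smallness of $\eps$, and terms $o(1)$ as $\eps\to0$, may depend on $M$ but are uniform in $n$.

From \eqref{pt} and $\beta(D)\ge T(D-M-1)$ we get
\begin{equation}\label{Ilow}
I(z)\ge\tfrac12(Hz,z)+\tfrac\theta4\|z\|_4^4+\tfrac12\eps^2\|z\|_2^2-o(1).
\end{equation}
Further, $I(z)-\frac12I'(z)z\le-\int(\frac14z^4+\frac12\phi z^3)+T\eps^{4-d}D(z)$, and pointwise $\frac12|\phi z^3|\le\frac{1-\theta}4z^4+C\eps^4G(z/\eps)$. Hence
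\begin{equation}\label{Iid}
\tfrac\theta4\|z\|_4^4\le-I(z)+\tfrac12I'(z)z+C\eps^{4-d}D(z).
\end{equation}

\subsection{Estimates away from the core}
A \emph{core cell} of $z$ is a cell on which the $L^4$ norm of $z$ exceeds $\delta$. A \emph{cutoff} is a function $0\le\chi\le1$ with $|\nabla\chi|\le C\eps$ and $|\nabla^2\chi|\le C\eps^2$ whose support meets no core cell.

\begin{lemma}\label{Lcac}
Let $z$ solve \eqref{Pt} for some $t\in[0,T]$. Let $\chi$ be a cutoff, $f=\chi^2z$, and let $U$ be the union of the blocks that meet $\operatorname{supp}\nabla\chi$. With $\mathcal R=C\eps^4(\|f\|_2^2+|U|)$ we have
\begin{gather}
\|f^-\|_H^2\le\tfrac1{32}\int\chi^4z^4+\mathcal R,\label{cacA}\\
\|f\|_H^2+\int\chi^4zN_t\le\tfrac18\int\chi^4z^4+\mathcal R.\label{cacB}
\end{gather}
\end{lemma}
\begin{proof}
We have $Hf=-\chi^2N_t-\sigma\big(2\nabla\cdot(z\nabla\chi^2)-z\Delta\chi^2\big)$. The square of the $H^{-1}$ norm is bounded by a constant times the sum of the squared $L^{4/3}$ norms over the cells. On each cell that meets $\operatorname{supp}\chi$ we have $\|\chi^2z^3\|_{4/3}\le\delta\|\chi z\|_4^2$ and $\|z\|_2\le C$. So \eqref{neg} and \eqref{pt} give
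\[
\|f^-\|_H^2\le C_H\delta^2\int\chi^4z^4+C\eps^2\int_U\chi^2z^2+\mathcal R,
\]
where $C_H$ depends only on $H$. Fix $\delta$ with $C_H\delta^2\le\frac1{64}$. Since $C\eps^2\chi^2z^2\le\frac1{64}\chi^4z^4+C'\eps^4$, we obtain \eqref{cacA}. Then \eqref{cacB} follows from \eqref{neg} and the identity
\[
(Hf,f)=-\int\chi^4zN_t+\sigma\int|\nabla\chi^2|^2z^2 .\qedhere
\]
\end{proof}

Call a block $B$ \emph{bad} if $\int_Bz^4>\delta_1^4\eps^{4-d}$, where the small constant $\delta_1$ is fixed in the next proof. For small $\eps$ every block that contains a core cell is bad.

\begin{corollary}\label{Cor}
Let $z$ solve \eqref{Pt} for some $t\in[0,T]$, and let $\eps$ be small.
\begin{enumerate}
\item[(i)] If $\chi$ is a cutoff supported in a ball of radius $1/\eps$, then $\|\chi^2z\|_\eps^2\le C\eps^{4-d}$.
\item[(ii)] If $t=T$, then $D(z)\le C\cdot\#\{\text{core cells}\}$.
\item[(iii)] For every $t$, $D(z)\le C\cdot\#\{\text{bad blocks}\}$.
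\end{enumerate}
\end{corollary}
\begin{proof}
(i) follows from \eqref{cacB}, the second inequality in \eqref{pt}, and $3\eps^2z^2\le\frac18z^4+C\eps^4$.

For (ii) and (iii) take the $J$ blocks that contain core cells, respectively the $J$ bad blocks. Let $\chi$ vanish near them and equal $1$ outside the adjacent blocks. Then $|U|\le CJ\eps^{-d}$ and $D(z)\le CJ+\eps^{d-2}\|f\|_2^2$. So it suffices to show that $\eps^2\|f\|_2^2\le C\eps^4|U|$. In case (ii) this follows from \eqref{cacB} and the last inequality in \eqref{pt}.

In case (iii) we use
\[
\chi^4zN_t\ge(3\phi^2-\eps^2)f^2+\chi^4z^4-C\eps|z|f^2 .
\]
On a block $B$ that is not bad, $\|z\|_{L^2(B)}\le C\delta_1\eps^{1-d/2}$. Therefore \eqref{sob} gives $\eps\int|z|f^2\le C\delta_1\|f\|_\eps^2$. For small $\delta_1$, \eqref{cacB} and \eqref{coer} yield $\|f\|_\eps^2\le C\eps^4|U|$.
\end{proof}

\subsection{A critical point with one core}
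We use the linking theorem of Benci and Rabinowitz \cite[Theorem 5.29, Example 5.26]{Ra} in the following form. Let $\Phi$ be a $C^1$ functional on an orthogonal sum $X_1\oplus X_2$ of Hilbert spaces. Suppose that $\Phi$ satisfies the Palais--Smale condition and is the sum of bounded quadratic forms on $X_1$ and $X_2$ and a term with compact derivative. Suppose that $\Phi\ge\alpha$ on a sphere about $0$ in $X_1$, that $\sup_{X_2}\Phi<\alpha$, and that $\Phi\to-\infty$ at infinity in $X_2\oplus\R e$ for some $0\ne e\in X_1$. Then $\Phi$ has a critical value in $[\alpha,\sup_{X_2\oplus\R e}\Phi]$.

\begin{proposition}\label{Ppen}
If $M$ is large and $\eps$ is small, then for all large $n$ the functional $I$ has a critical point $z$ with
\begin{equation}\label{bounds}
D(z)\le M+1,\qquad\|z\|_4^4\le b_*+\eta .
\end{equation}
After a translation, $[0,2\pi q)^d$ is a core cell, and all core cells lie in $\{|x|<1/(2\eps)\}$.
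\end{proposition}
\begin{proof}
Take $\Phi=-I$, $X_1=E^-$ and $X_2=E^+$, with the scalar product $((|H|+1)\,\cdot,\cdot)$. On a fixed torus $D$ is bounded. So for a Palais--Smale sequence, \eqref{Iid} gives $\|z\|_4^4\le C'(1+\|z\|_{H^1})$, while the equation gives $\|z\|_{H^1}\le C'(1+\|z\|_4^3)$. The sequence is therefore bounded, and it is precompact because the nonlinear terms are compact.

For $v\in E^-$ we have $I(v)\le-\frac12\|v\|_H^2+C\eps^2\|v\|_2^2+C\|v\|_4^4$. Hence $\Phi\ge\alpha$ on a small sphere in $E^-$, with $\alpha>0$ independent of $\eps$ and $n$. By \eqref{Ilow}, $\Phi\le o(1)$ on $E^+$. Let $e=f^-$ with $f$ from \eqref{att}. By \eqref{low} and \eqref{Ilow},
\[
I(z)\ge-\frac b{4\theta}+\frac{\eps^2}4\|z\|_2^2-o(1)\qquad\text{on }E^+\oplus\R e .
\]
On this space $\|z^-\|_H$ is bounded by a multiple of $\|z\|_2$. Together with \eqref{Ilow} this shows that $I\to\infty$ at infinity there. We obtain a critical point with $\alpha\le-I(z)\le b/(4\theta)+o(1)$, and \eqref{Iid} gives
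\begin{equation}\label{L4}
\|z\|_4^4\le b/\theta^2+o(1)\,(1+D(z)).
\end{equation}

Suppose that $D(z)>M+1$, so that $t=T$. There are at most $\delta^{-4}\|z\|_4^4$ core cells. Corollary \ref{Cor}(ii) and \eqref{L4} then give $D(z)\le C$ for small $\eps$, which is impossible if $M>C$. Thus $D(z)\le M+1$, and \eqref{L4} gives \eqref{bounds}.

If there were no core cell, \eqref{cacA} with $\chi=1$ and \eqref{Ilow} would give $I(z)\ge-o(1)$, contradicting $I(z)\le-\alpha$. Translate a core cell to the origin. Suppose that along a sequence $\eps\to0$ the distance from the origin to another core cell tends to infinity. A subsequence of the $z$ converges locally uniformly to some $u\in\cE$. By Lemma \ref{Llevel}, $\liminf\|z\|_4^4\ge b_*+\delta^4$. This contradicts \eqref{bounds}.
\end{proof}

\section{Removal of the Penalization}\label{rem}

In this section $d\in\{2,3\}$. For $a\in\cN$ put
\[
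W_t(a)=F(a_*+a)-F(a_*)+t\av{G(a)}.
\]
By (H2), $W_t\ge0$. Fix $\delta_2>0$ so small that $W_0(a)\ge c|a|^2$ and $\av{a^4}<\delta_1^4$ for $|a|\le2\delta_2$. The penalized version of \eqref{env} is
\begin{equation}\label{envt}
-\nabla\cdot M_j\nabla a_j+\partial_jW_t(a)=0,\qquad j=1,\dots,N .
\end{equation}
By a \emph{cube} we mean a translate of $[0,1]^d$ by $\Z^d$.

\begin{lemma}\label{Lpoh}
Let $t\in[0,T]$, and let $a$ solve \eqref{envt} on $\mathcal O$ with $\int_{\mathcal O}\av{G(a)}\,dX<\infty$.
\begin{enumerate}
\item[(i)] If $\mathcal O=\R^d$ and $\|a\|_{H^1(B(X_0,1/2))}\le C_1$ for all $X_0$, then $a=0$.
\item[(ii)] If $\mathcal O=\{|X|>\frac32\}$ and the same bound holds for $|X_0|\ge2$, then the set $Y=\{|X|>3,\ |a|>\delta_2\}$ meets at most $C_2$ cubes. Here $C_2$ depends on $C_1$ but not on $\int\av{G(a)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elliptic regularity bounds $|a|+|\nabla a|$ in terms of $C_1$, on $\R^d$ in case (i) and for $|X|\ge2$ in case (ii). Since $\av{G(a)}$ is integrable, $a\to0$ at infinity and $a\in L^2$ there. By the equation, $\nabla a\in L^2$ as well. Let $K=\sum_j\nabla a_j\cdot M_j\nabla a_j$. We may thus integrate the Pohozaev identity
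\[
\nabla\cdot\Big(X\big(\tfrac12K+W_t(a)\big)-\sum_j(X\cdot\nabla a_j)M_j\nabla a_j\Big)=\tfrac{d-2}2K+dW_t(a)
\]
up to infinity. Both terms on the right are nonnegative.

In case (i) we get $W_t(a)\equiv0$. As $0$ is an isolated zero of $W_t$ and $a\to0$ at infinity, $a=0$.

In case (ii) we get $\int_{|X|>2}W_t(a)\le C$. Each point with $|X|\ge3$ and $|a|=\delta_2$ is the centre of a ball of fixed radius on which $W_t(a)\ge c$. Hence $\partial Y$ meets at most $C'$ cubes. Now let a cube with index $(i_1,\dots,i_d)$ contain a point of $Y$. Since $Y$ is bounded, the lines through this point in the first and second coordinate directions both hit $\partial Y$. So one cube meeting $\partial Y$ has the same indices except possibly $i_1$, and another has the same indices except possibly $i_2$. There are at most $C'^2$ possibilities.
\end{proof}

\begin{proposition}\label{Poff}
If $M$ is large and $\eps$ is small, the critical points in Proposition \ref{Ppen} satisfy $D(z)<M$. Hence $t=0$.
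\end{proposition}
\begin{proof}
By Corollary \ref{Cor}(iii) it suffices to bound the number of bad blocks, for small $\eps$, by a constant independent of $M$. We show that every sequence of critical points with $\eps\to0$ has a subsequence obeying one such bound. We may assume that $t$ converges, and we denote the limit by $t$ again.

Let $y$ be a corner of a block, with either $y=0$ or $\eps\operatorname{dist}(y,0)\to\infty$. Put $Z(X)=\eps^{-1}z(y+X/\eps)$. Let $|X_0|\ge2$ in the first case, and let $X_0$ be arbitrary in the second. The ball $B(X_0,1)$ is then free of core cells for small $\eps$. Apply Corollary \ref{Cor}(i) and Lemma \ref{Lenv} to $f=\chi^2z$, with $\chi=1$ on the half-size ball. In the variable $X$, the functions $f_j/\eps$ are bounded in $H^1$ by a constant $C_1$ independent of $M$. The remainder $r/\eps$ has $L^4$ norm $O(\eps^{1-d/4})$. By Rellich's theorem, along a subsequence,
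\begin{equation}\label{two}
Z(X)-\sum_ja_j(X)\xi_j(X/\eps)\to0\quad\text{in }L^4_{\rm loc}(\mathcal O).
\end{equation}
Here $\mathcal O=\{|X|>\frac32\}$ in the first case and $\mathcal O=\R^d$ in the second. The limit $a_j$ is the weak limit of $Z\xi_j(\cdot/\eps)$, so it does not depend on $\chi$.

Test \eqref{Pt} with the functions \eqref{test} and divide by $\eps^{3-d}$. Using \eqref{two}, $\phi/\eps\to a_*$ and $F'(a_*)=0$, and averaging over the fast variable, we find that $a$ solves \eqref{envt}. By \eqref{bounds}, $\int_{\mathcal O}\av{G(a)}\le M+1$. If a block remains bad and converges to a cube in $\mathcal O$, then $\int\av{a^4}\ge\delta_1^4$ over this cube. So $|a|>\delta_2$ somewhere on it.

By Lemma \ref{Lpoh}(i), bad blocks therefore cannot occur at distances $R$ from the origin with $\eps R\to\infty$. Hence along a subsequence the bad blocks have a fixed finite set of indices. Take $y=0$. The corresponding cubes meet either $\{|X|\le3\}$ or $Y$, and Lemma \ref{Lpoh}(ii) bounds their number independently of $M$.
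\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $M$ as above and a small $\eps$, and let $n\to\infty$. By \eqref{bounds} and Proposition \ref{Poff}, a subsequence of the critical points converges locally uniformly to a solution $z_\eps$ of $Hz+N_0=0$ on $\R^d$. It satisfies
\begin{equation}\label{fin}
\|z_\eps\|_{L^4([0,2\pi q)^d)}\ge\delta,\qquad\|z_\eps\|_4^4\le b_*+\eta .
\end{equation}
By the facts recalled in \S\ref{lin}, $z_\eps$ decays exponentially. Put $u_\om=\phi_\om+z_\eps$.

For $\om=s-\sigma\eps^2$ in the gap, take $\phi=0$, the nonlinearity $z^3+\eps^2z$ and no penalty. Then \eqref{Ilow}, \eqref{Iid}, Lemma \ref{Lcac} and Proposition \ref{Ppen} hold with the same proofs, without the terms containing $D$. So \eqref{fin} follows again.

Since $\eta$ is arbitrary, we may let $\eta\to0$ slowly as $\eps\to0$. Every sequence $\om\to s$ then has a subsequence along which $z_\eps$ converges locally uniformly to some $u\in\cE$. By \eqref{fin} and Lemma \ref{Llevel},
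\[
\limsup\|z_\eps\|_4^4\le b_*\le\|u\|_4^4\le\liminf\|z_\eps\|_4^4 .
\]
Thus $u\in\cG$ and $z_\eps\to u$ in $L^4$. The uniform $C^1$ bound gives convergence in $L^\infty$.
\end{proof}

\section{Out-of-Gap Solitons in One Dimension}\label{one}

For $d=1$ we look for a potential $\phi^2+W$ of least renormalized $L^2$ norm that gives solutions an extra half-turn relative to $\phi$. This is a variant of Keller's eigenvalue optimization problem \cite{Ke}.

Let $K=L-\om+\sigma\phi^2$ and $\xi=\phi/\eps$, so that $K\xi=0$. Since $\av{\xi\xi'}=0$, the equation $Kp=2\xi'$ has a unique solution $p$ with the same (anti)periodicity as $\xi$ and with $\av{p\xi}=0$. Then $K(x\xi+p)=0$, and the Wronskian $w=\xi^2+\xi p'-\xi'p$ is constant. These quantities converge as $\eps\to0$. At $\eps=0$, second order perturbation theory shows that the second derivative of the band function is $2w/\av{\xi^2}$. Hence $\nu=\sigma/w$ is positive, bounded and bounded away from zero for small $\eps$.

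For a solution of $(K+\sigma W)u=0$ write
\[
u=A\xi+Bp,\qquad u'=A\xi'+B(\xi+p'),\qquad(A,B)=r(\cos\th,\sin\th).
\]
Variation of constants gives $A'=B-\nu Wpu$ and $B'=\nu W\xi u$. Therefore
\begin{equation}\label{pru}
\th'=-\sin^2\th+\nu Wh^2,\qquad h=\xi\cos\th+p\sin\th=u/r .
\end{equation}
Along solutions of \eqref{pru} define the Lagrangian
\begin{equation}\label{lag}
\lambda=W^2+2W\phi^2-\frac{2\eps^2}\nu\th'=W^2+\frac{2\eps^2}\nu\sin^2\th+2\eps^2W(\xi^2-h^2).
\end{equation}
Since $|\xi^2-h^2|\le C|\sin\th|$, for small $\eps$ we have
\begin{equation}\label{lagl}
\lambda\ge\tfrac12W^2+\nu^{-1}\eps^2\sin^2\th .
\end{equation}
If $W$ and $\sin\th$ are in $L^2(\R)$, then so is $\th'$, and $\th$ has limits in $\pi\Z$ at $\pm\infty$. We minimize $\int_\R\lambda$ over all such solutions $(W,\th)$ of \eqref{pru} with $\th(+\infty)>\th(-\infty)$.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the infimum is bounded uniformly in $\eps$.} Let $\th(0)=0$ and let $W=\tau\ge0$ be constant for $x>0$. Then $\th\ge0$ for $x>0$. At $\eps=0$ the function $u$ solves $Lu=(s-\sigma\tau)u$. For $\tau=\tau_0>s_+-s_-$, the rotation number of this Hill equation differs from that at $s$ \cite{Ea}. So $\th$ is unbounded, and $\th(x_1)>\pi$ for some $x_1>0$. This persists for small $\eps$. Since $\tau=0$ gives $\th\equiv0$, some $\tau\in(0,\tau_0)$ gives $\th(x_1)=\pi$. Then $W=\tau1_{[0,x_1]}$ is admissible, with $\th$ constant outside $[0,x_1]$, and $\int\lambda\le C$.

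\emph{Step 2: the infimum is attained.} Fix $\eps$. Along a minimizing sequence, $W$, $\sin\th$ and $\th'$ are bounded in $L^2$. So $\{|\sin\th|\ge\frac12\}$ is covered by a bounded number of unit intervals. After passing to a subsequence, these form clusters of bounded diameter whose mutual distances tend to infinity. Outside the clusters $\th$ stays within $\pi/6$ of a locally constant multiple of $\pi$. This multiple increases across at least one cluster.

Centre that cluster by a translation in $2\pi q\Z$, and shift $\th$ by a multiple of $\pi$. Pass to the limit, weakly in $W$ and locally uniformly in $\th$. The limit is admissible. It is a minimizer because $\lambda\ge0$ and the integral over each compact interval is lower semicontinuous.

\emph{Step 3: the Euler--Lagrange equation.} Let $u$ be a solution of $(K+\sigma W)u=0$ with angle $\th$. The system for $(A,B)$ is trace-free. Hence a variation $\dot W$ supported in $[x_0,x_1]$ changes $\th(x_1)$ at the rate $\nu r(x_1)^{-2}\int\dot Wu^2$. By \eqref{lag}, $W$ minimizes $\int_{x_0}^{x_1}(W^2+2W\phi^2)$ when $\th(x_0)$ and $\th(x_1)$ are fixed. Therefore $W+\phi^2=\mu u^2$ with a constant $\mu$, which is the same on all intervals. We have $\mu>0$, since otherwise $W\le-\phi^2$ would not be in $L^2$. After rescaling $u$ we get $W=u^2-\phi^2$. Thus $u$ solves \eqref{S}, and by Step 1 and \eqref{lagl},
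\begin{equation}\label{W2}
\int(u^2-\phi^2)^2\le C .
\end{equation}

\emph{Step 4: tails and core.} By \eqref{W2} and the equation, $u$ is bounded in $C^1$, so $u^2-\phi^2\to0$ at $\pm\infty$. Every limit of translates of $u$ is then a solution with square $\phi^2$, and hence equals $\pm\phi$. By continuity the sign is eventually constant on each half-line. Replacing $u$ by $-u$ if necessary, it is $+$ at $-\infty$. The convergence is exponential because $H_+$ is invertible.

At some point $\cos\th=0$ and $\th'\ge0$. There \eqref{pru} gives $\nu Wp^2\ge1$, so $u^2\ge W\ge c$ with $c$ independent of $\eps$. Together with \eqref{W2}, this gives the convergence to an edge soliton.
\end{proof}

\section{Stable Gap Solitons, NLBs, OGS and tNLBs in Two Dimensions}\label{stab}

Now $d=2$ and $\sigma=1$. We put two wells in each period. The deeper wells produce the first band and carry the cores. The shallower wells produce the second band and carry the NLB. The main point is to prove that the only modes of negative energy are those of the empty deep wells, and that these resonate with nothing else.

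\subsection{The potential}
For $j\in\Lambda$ let $A_j$ and $D_j$ be the discs of radii $1$ and $2$ about $j$. Let $R_j=\{1<|x-j|<\frac32\}$, and let $B_j$ be the unit disc about $j+(\pi,\pi)$. Choose smooth periodic functions $V_1,V_2,V_3\ge0$ as follows:
\begin{itemize}
\item $V_1$ vanishes exactly on the closures of the $A_j$ and the $B_j$;
\item $V_2$ is positive exactly on the rings $R_j$;
\item $V_3\le1$ equals $1$ on the $A_j$ and vanishes where $\operatorname{dist}(x,\Lambda)\ge\frac32$.
\end{itemize}
Put
\[
V=kV_1+hV_2-gV_3 .
\]
The parameters are chosen in the following order. First, $g$ and an auxiliary number $\kappa$ are small absolute constants in $(0,\frac14)$. Then $k$ is large. Finally $h$ is large and $\eta$ is small. Let $\lambda_1<\lambda_2$ be the two lowest Dirichlet eigenvalues of the unit disc; we have $\lambda_2>\lambda_1+8$. Let $\Omega=\{\operatorname{dist}(x,\Lambda)>\frac32\}$, let $L_\Omega=-\Delta+kV_1$ with Dirichlet conditions on $\Omega$, and let $s_k=\min\spec L_\Omega$.

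We use the large coupling limit, cf.\ \cite{HL}, in the following form. Let $(L+\rho-\nu)y=0$ with $\rho\ge0$, $\nu\le\lambda_1+3$ and $|y|\le1$. Kato's inequality gives $-\Delta|y|\le(\lambda_1+4)|y|$. Hence, with constants independent of all parameters,
\begin{equation}\label{loc}
\sup_{B(x,r)}|y|\le C_r\|y\|_{L^2(B(x,2r))},\qquad\int_{B(x,1)}|\nabla y|^2+(kV_1+hV_2+\rho)y^2\le C .
\end{equation}
So as $h\to\infty$, a subsequence converges in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$ to a function that vanishes on the rings. For bounded $\rho$ the limit solves the corresponding Dirichlet problems on $\Omega$ and on the $A_j$. If $\max|y|=1$, the limit is nonzero after suitable lattice translations. A nonzero bounded solution exists only if the spectral parameter is in the spectrum (Shnol's theorem, see \cite{Si}).

The same argument, applied to Bloch waves of $L_\Omega$ as $k\to\infty$, shows that the spectrum of $L_\Omega$ below $\lambda_1+3$ shrinks to $\lambda_1$. Also $s_k\le\lambda_1$. Fix $k$ such that
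\[
\spec L_\Omega\subset[\lambda_1-\tfrac{\kappa g}4,\lambda_1+\tfrac{\kappa g}4]\cup[\lambda_1+3,\infty),
\]
and such that $kV_1>\lambda_1+3$ on the annuli $\frac32\le|x-j|\le2$.

As $h\to\infty$, the spectrum of $L$ below $\lambda_1+2$ accumulates only at $\{\lambda_1-g\}\cup\spec L_\Omega$. The two lowest periodic eigenvalues increase to $\lambda_1-g$ and $s_k$. Thus $L$ has a gap $(s_-,s)$ with $s_-\to\lambda_1-g$ and $s\to s_k$. We consider $|\om-s_k|\le2\eta\le\kappa g/4$. For large $h$ this range contains $[s-\eta,s+\eta]$.

\subsection{A positivity lemma}
Let $\cD$ be the union of the closed discs $\overline{D_j}$ with $j\notin S$. In this subsection $S$ is $n\Lambda$-periodic, we work on $\T=\R^2/n\Lambda$, and $m$ is the number of discs in $\cD$. Call $\rho\in L^2(\T)$ \emph{admissible} if $\rho\ge0$, and $\rho\le g/4$ on $\cD$. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $L+\rho-\om$, and let $\mathfrak q$ be its quadratic form.

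\begin{lemma}\label{LPF}
For large $h$, independent of $n$ and $S$, and for all admissible $\rho$, the following holds.
\begin{enumerate}
\item[(i)] On $D_j$, $j\notin S$, the lowest Dirichlet eigenvalue of $L+\rho-\om$ is at most $-g/2$, and all others are at least $1$. In particular $\mu_m\le-g/2$ if $m\ge1$.
\item[(ii)] If $\mu_{m+1}\ge0$, then $\mathfrak q\ge0$ on functions that vanish on $\cD$.
\item[(iii)] If $\mu_{m+1}=0$, then this eigenvalue is simple and has an eigenfunction that is positive outside $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first bound in (i), use the ground state of $A_j$ as a test function. For the second, it suffices to take $\rho=0$. As $h\to\infty$, the eigenvalues then increase to those of $A_j$ and of the annulus $\frac32<|x-j|<2$.

Centre $D=D_j$ at $0$. By (i), boundary data $f\in H^{1/2}(\partial D)$ have a unique extension $Ef$ that solves the equation in $D$. We claim that
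\begin{equation}\label{pos}
f\ge0\quad\Longrightarrow\quad Ef\ge0\ \text{ on the collar }\tfrac74\le|x|\le2 .
\end{equation}
Normalize $\int f=1$. Let $y_0$ solve the equation on $\frac32<|x|<2$, with data $f$ on the outer circle and $0$ on the inner circle. The potential on this annulus is positive and bounded independently of $h$. So $y_0\ge c$ on $|x|=\frac74$, and $|\nabla y_0|\le C$ on $|x|=\frac32$. Extend $y_0$ by zero. Then
\[
\mathfrak q(Ef-y_0,\psi)=\int_{|x|=3/2}\partial_ry_0\,\psi\qquad\text{for }\psi\in H^1_0(D).
\]
Put $\|\psi\|_h^2=\|\psi\|_{H^1}^2+h\int V_2\psi^2$. By (i), $\mathfrak q$ is invertible on $H_0^1(D)$ in this norm, uniformly in $h$ and $\rho$. By compactness, the trace of $\psi$ on $|x|=\frac32$ is $o(1)\|\psi\|_h$ in $L^2$ as $h\to\infty$. Hence $Ef-y_0\to0$ in $H^1$, and by interior estimates also uniformly on $|x|=\frac74$. The maximum principle in the collar now gives \eqref{pos}.

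Write $f_+,f_-\ge0$ for the positive and negative parts of $f$. We next show that
\begin{equation}\label{BD}
\mathfrak q_D(Ef_+,Ef_-)\le0,
\end{equation}
where $\mathfrak q_D$ denotes the integral over $D$. Let $y=Ef_+$, and let $\psi\ge0$ be an extension of $f_-$ supported in the collar. By \eqref{pos}, for each $\tau>0$ the function $\psi_\tau=(\psi-\tau y)_+$ on the collar is again such an extension. The form is nonnegative on the collar. Therefore
\[
\tau\,\mathfrak q_D(y,Ef_-)=\tau\,\mathfrak q_D(y,\psi_\tau)=\mathfrak q_D(\psi,\psi_\tau)-\mathfrak q_D(\psi_\tau,\psi_\tau)\le\tfrac14\mathfrak q_D(\psi,\psi).
\]
Letting $\tau\to\infty$ proves \eqref{BD}.

For $f\in H^1(\T\setminus\cD)$, let $\tilde{\mathfrak q}(f)$ be the value of $\mathfrak q$ on the extension of $f$ by $E$. Then $\mathfrak q$ is the direct sum of $\tilde{\mathfrak q}$ and the $m$ Dirichlet forms in (i). So $\mu_{m+1}\ge0$ if and only if $\tilde{\mathfrak q}\ge0$, which gives (ii). If moreover $\tilde{\mathfrak q}(f)=0$, then \eqref{BD} shows that $f_+$ and $f_-$ are both in the kernel of $\tilde{\mathfrak q}$. As $\T\setminus\cD$ is connected, Harnack's inequality shows that each of them is either positive or identically zero. This gives (iii).
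\end{proof}

\subsection{Existence}
For arbitrary $S\subset\Lambda$, let $\cU(\om,S)$ be the set of real solutions of \eqref{S} on $\R^2$ with the following properties. The absolute constant $C_0$ is fixed in the next proof.
\begin{itemize}
\item[{\bf(U1)}] $u\ge0$ outside $\cD$, $u^2\le C_0g$ everywhere, and $u^2\le\kappa g$ where $\operatorname{dist}(x,S)>\frac65$.
\item[{\bf(U2)}] $\spec L_-\subset[-g-\kappa g,-g+\kappa g]\cup[0,\kappa g]\cup[1,\infty)$.
\item[{\bf(U3)}] $(L_-f,f)\ge0$ for $f$ supported in $\bigcup_{j\in S}D_j$.
\end{itemize}
These properties are preserved when $\om$ and $S$ converge and $u$ converges locally uniformly. For (U2) this follows by testing with compactly supported Weyl sequences. The same is true for limits of solutions on growing tori.

\begin{proposition}\label{Pex}
For large $h$ and small $\eta$, the set $\cU(\om,S)$ is nonempty for all $S$.
\end{proposition}
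\begin{proof}
We may approximate $S$ by periodic sets. So it suffices to construct solutions with (U1)--(U3) on tori, with thresholds for $h$ and $\eta$ that do not depend on $n$ or $S$.

Minimize $\int\rho^2$ over admissible $\rho$ with $\mu_{m+1}\ge0$. This class is nonempty by Lemma \ref{LPF}(i): take $\rho$ large outside $\cD$. It is weakly closed in $L^2$, so a minimizer exists. If it is zero, put $u=0$. Otherwise $\mu_{m+1}=0$. By Lemma \ref{LPF}(iii) this eigenvalue is differentiable in $\rho$, and its gradient is the square of the eigenfunction. It can be increased by adding mass outside $\cD$, so the multiplier rule applies. In both cases we obtain a function $u$, nonnegative outside $\cD$, with
\[
(L+\rho-\om)u=0,\qquad\rho=u^2\ \text{ outside }\cD,\qquad\rho=\min(u^2,g/4)\ \text{ on }\cD .
\]

Consider any sequence of such solutions with $h\to\infty$ and $\om\to s_k$. After lattice translations of our choice and passage to a subsequence, the sets $S$ converge.

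The solutions are uniformly bounded. Otherwise apply \eqref{loc} to $u/\max|u|$, centred near a maximum. The bound on $\int\rho y^2$ forces the limit to vanish outside $\cD$. By Lemma \ref{LPF}(i) it then vanishes in $\cD$ too, a contradiction.

Now let $u$ denote a limit. Take logarithmic cutoffs $\chi\to1$ with $\int(|\nabla\chi|^2+|\Delta\chi|^2)\to0$, which exist in two dimensions. On $\Omega$,
\[
0\le((L_\Omega-s_k)\chi u,\chi u)=\int_\Omega|\nabla\chi|^2u^2-\int_\Omega\chi^2\rho u^2 .
\]
So $u=0$ on $\Omega$. On $A_j$ with $j\notin S$ the linear problem is invertible, so $u=0$ there too. On $A_j$ with $j\in S$, the function $u$ is a nonnegative Dirichlet solution of
\[
-\Delta u-(g+s_k)u+u^3=0 .
\]
It is nonzero by Lemma \ref{LPF}(ii), since $\lambda_1<g+s_k$. Hence $u=Q(\cdot-j)$, where $Q$ is the unique positive solution \cite{BO}. Testing the equation with $Q$ gives $\int Q^4\le g\int Q^2$, so $\|Q\|_2^2\le\pi g$.

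Thus, as $h\to\infty$ and $\om\to s_k$, the difference $u-\sum_{j\in S}Q(\cdot-j)$ tends to zero in $L^2$ on unit balls, uniformly over all balls, all $n$ and all $S$. By \eqref{loc} this gives (U1) with an absolute constant $C_0$. In particular $\rho=u^2$ everywhere, so $u$ solves \eqref{S}. Property (U3) follows from Lemma \ref{LPF}(ii).

Finally, apply the compactness argument to eigenfunctions of $L_-$ with eigenvalues below $1$. These eigenvalues can accumulate only at the spectra of $L_\Omega-s_k$ and of the Dirichlet operators $-\Delta-g-s_k$ and $-\Delta-g-s_k+Q^2$ on the unit disc. The last operator has lowest eigenvalue $0$. So the accumulation points lie in $\{\lambda_1-g-s_k\}\cup[0,\kappa g/2]$. Since $\mu_m\le-g/2$ and $\mu_{m+1}\ge0$, there is no eigenvalue in $(-g/2,0)$. This proves (U2).
\end{proof}

\subsection{Uniqueness}
\begin{lemma}\label{LPi}
Let $u_1,u_2\in\cU(\om,S)$, and let $\Pi_1$ be the negative spectral projection of $K_1=L-\om+u_1^2$. For large $h$, the operator norm of $u_2\Pi_1$ satisfies $\|u_2\Pi_1\|^2\le(2C_0+1)\kappa g$.
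\end{lemma}
\begin{proof}
Let $0\le\zeta\le1$ be smooth, with $\zeta=1$ where $\operatorname{dist}(x,S)\le\frac65$ and $\zeta=0$ where $\operatorname{dist}(x,S)\ge\frac75$. Let $f=\Pi_1f$ be real with $\|f\|_2=1$. Then $h\int V_2f^2\le C$, and $V_2\ge c$ on $\operatorname{supp}\nabla\zeta$. By (U3) and (U2),
\[
0\le(K_1\zeta f,\zeta f)=(K_1f,\zeta^2f)+\int|\nabla\zeta|^2f^2\le-g\|\zeta f\|_2^2+\kappa g+C/h .
\]
So $\|\zeta f\|_2^2\le2\kappa$, and the claim follows from (U1).
\end{proof}

\begin{proposition}\label{Puni}
If $\kappa$ is small, then $\cU(\om,S)$ has exactly one element $u_{\om,S}$.
\end{proposition}
\begin{proof}
We adapt the Picone argument of \cite{BO} to indefinite operators. Let $K_i=L-\om+u_i^2$ and $W=u_1^2-u_2^2$. Then $K_1u_2=Wu_2$ and $K_2u_1=-Wu_1$. With the logarithmic cutoffs $\chi$ used above,
\[
(K_1\chi u_2,\chi u_2)+(K_2\chi u_1,\chi u_1)=-\|\chi W\|_2^2+o(1).
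\]
By (U2), $(K_1f,f)\ge-\frac2g\|\Pi_1K_1f\|_2^2$ for all $f$. Also $K_1\chi u_2=u_2\chi W+o(1)$ in $L^2$. So Lemma \ref{LPi} bounds the first term on the left from below by $-4(2C_0+1)\kappa\|\chi W\|_2^2-o(1)$. The second term has the same bound. For small $\kappa$ we conclude that $W=0$. By (U1), $u_1=u_2$ outside $\cD$, and by Lemma \ref{LPF}(i) also in $\cD$.
\end{proof}

\subsection{Spectral stability}
The next proof is a quantitative form of the Krein signature principle: instability requires an interaction between modes of positive and negative energy.

\begin{proposition}\label{Pst}
If $g$ and $\kappa$ are small, then every $u\in\cU(\om,S)$ is spectrally stable.
\end{proposition}
\begin{proof}
Write $\cL(p,q)=\cL_0(p,q)+(0,2u^2p)$, where $\cL_0(p,q)=(-L_-q,L_-p)$ is skew-adjoint. The spectrum of $\cL$ lies in a vertical strip. If it is not contained in $\ri\R$, it therefore has a boundary point $\lambda$ with $\operatorname{Re}\lambda\ne0$. Then there is a sequence of unit vectors $v=(p,q)$ with $(\cL-\lambda)v\to0$. Below we omit terms that tend to zero along this sequence, and $C$ depends only on $C_0$.

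The energy
\[
\mathsf E=(L_-p,p)+(L_-q,q)+2\|up\|^2
\]
is real. By the equation it equals $\lambda\big((q,p)-(p,q)\big)$, which is $\lambda$ times a purely imaginary number. Since $\operatorname{Re}\lambda\neq0$, it follows that $\mathsf E\to0$.

Let $\Pi,\Pi',\Pi''$ be the spectral projections of $L_-$ for the three intervals in (U2), in increasing order. For each projection $P$ among these,
\begin{equation}\label{proj}
(\cL_0-\lambda)Pv=-(0,2Pu^2p).
\end{equation}

\emph{Case 1: $|\lambda-\ri g|\ge g/2$ and $|\lambda+\ri g|\ge g/2$.} By \eqref{proj} and Lemma \ref{LPi},
\[
\|\Pi v\|\le\tfrac8g\|\Pi u\|\,\|up\|\le C\sqrt{\kappa/g}\,\|up\| .
\]
Hence $\mathsf E\ge2\|up\|^2-2g\|\Pi v\|^2\ge(2-C\kappa)\|up\|^2$, and so $up\to0$. Then $\lambda\in\spec\cL_0\subset\ri\R$, a contradiction.

\emph{Case 2: $\lambda$ is within $g/2$ of $\ri g$ or $-\ri g$.} Then $g/2\le|\lambda|\le3g/2$. By (U1) and the equation, $\|L_-v\|\le Cg$, so $\|\Pi''v\|\le Cg$. The first component of \eqref{proj} is $\lambda\Pi'p=-L_-\Pi'q$, which gives $\|\Pi'p\|\le2\kappa$. By Lemma \ref{LPi},
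\[
\|u^2p\|\le\|u\|_\infty\|u\Pi\|+\|u\|_\infty^2\|(1-\Pi)p\|\le Cg(\sqrt\kappa+g).
\]
The second component is $\lambda\Pi'q=L_-\Pi'p+2\Pi'u^2p$, which gives $\|\Pi'q\|\le C(\sqrt\kappa+g)$. Thus $\|(1-\Pi)v\|\le C(\sqrt\kappa+g)$, and
\begin{align*}
\mathsf E&\le-(1-\kappa)g\|\Pi v\|^2+\|L_-v\|\,\|(1-\Pi)v\|+2\|u^2p\|\\
&\le-g+Cg(\sqrt\kappa+g)\le-g/2 .
\end{align*}
This contradicts $\mathsf E\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) is Proposition \ref{Pst}. The solutions are uniformly bounded in $C^1$, and (U1)--(U3) are preserved by limits and by lattice translations. So Proposition \ref{Puni} gives (ii). Part (iii) holds with $c=g/4$: use (U1) for $j\notin S$, and test (U3) with the ground state of $A_j$ for $j\in S$. Finally, by the description of $\spec L$ above, $u=0$ satisfies (U2) if and only if $\om\le s$. For $S=\emptyset$ it satisfies (U1) and (U3) trivially. This gives (iv).
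\end{proof}

\subsection{Remarks on open problems}
All three theorems concern frequencies near the edge, whereas the computations in \cite{DU} follow OGS far into the spectrum. For general potentials we have not shown that the solutions in Theorems \ref{T1} and \ref{T2} form a connected branch, nor have we treated tNLBs. For $d\ge2$, edges that violate (H1) or (H2) are not covered. Theorem \ref{T3} gives spectral stability, which is the notion used in \cite{DU}. Nonlinear stability of these solutions remains open.

\begin{thebibliography}{99}
\bibitem{AOK} T.J. Alexander, E.A. Ostrovskaya, Yu.S. Kivshar, Self-trapped nonlinear matter waves in periodic potentials, Phys. Rev. Lett. 96 (2006), 040401.
\bibitem{AA} G.L. Alfimov, A.I. Avramenko, Coding of nonlinear states for the Gross--Pitaevskii equation with periodic potential, Physica D 254 (2013), 29--45.
\bibitem{AP} G. Allaire, A. Piatnitski, Homogenization of the Schr\"odinger equation and effective mass theorems, Comm. Math. Phys. 258 (2005), 1--22.
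\bibitem{BD} T. Bartsch, Y. Ding, On a nonlinear Schr\"odinger equation with periodic potential, Math. Ann. 313 (1999), 15--37.
\bibitem{BdR} L. Bengel, B. de Rijk, Multiple front and pulse solutions in spatially periodic systems, arXiv:2502.02467.
\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{BW} J. Byeon, Z.-Q. Wang, Standing waves with a critical frequency for nonlinear Schr\"odinger equations II, Calc. Var. 18 (2003), 207--219.
\bibitem{DU} T. Dohnal, H. Uecker, Bifurcation of nonlinear Bloch waves from the spectrum in the Gross--Pitaevskii equation, arXiv:1409.4199.
\bibitem{Ea} M.S.P. Eastham, The Spectral Theory of Periodic Differential Equations, Scottish Academic Press, 1973.
\bibitem{FS} R. Fukuizumi, A. Sacchetti, Stationary states for nonlinear Schr\"odinger equations with periodic potentials, J. Stat. Phys. 156 (2014), 707--738.
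\bibitem{GJ} A.V. Gorbach, M. Johansson, Gap and out-gap breathers in a binary modulated discrete nonlinear Schr\"odinger model, Eur. Phys. J. D 29 (2004), 77--93.
\bibitem{HL} R. Hempel, K. Lienau, Spectral properties of periodic media in the large coupling limit, Comm. Partial Differential Equations 25 (2000), 1445--1470.
\bibitem{IW} B. Ilan, M.I. Weinstein, Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations and effective media, arXiv:1002.1986.
\bibitem{JKKK} M. Johansson, K. Kirr, A.S. Kovalev, L. Kroon, Gap and out-gap solitons in modulated systems of finite length, Phys. Scr. 83 (2011), 065005.
\bibitem{Ke} J.B. Keller, Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation, J. Math. Phys. 2 (1961), 262--266.
\bibitem{Med} J. Mederski, Solutions to a nonlinear Schr\"odinger equation with periodic potential and zero on the boundary of the spectrum, arXiv:1308.4320.
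\bibitem{Pan} A. Pankov, Periodic nonlinear Schr\"odinger equation with application to photonic crystals, Milan J. Math. 73 (2005), 259--287.
\bibitem{PSK} D.E. Pelinovsky, A.A. Sukhorukov, Yu.S. Kivshar, Bifurcations and stability of gap solitons in periodic potentials, Phys. Rev. E 70 (2004), 036618.
\bibitem{Ra} P.H. Rabinowitz, Minimax Methods in Critical Point Theory with Applications to Differential Equations, CBMS 65, Amer. Math. Soc., 1986.
\bibitem{Si} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem{WYAK} J. Wang, J. Yang, T.J. Alexander, Yu.S. Kivshar, Truncated-Bloch-wave solitons in optical lattices, arXiv:0904.0745.
\bibitem{YS} A.V. Yulin, D.V. Skryabin, Out-of-gap Bose--Einstein solitons in optical lattices, Phys. Rev. A 67 (2003), 023611.
\end{thebibliography}
\end{document}
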